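\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsthm,amsfonts,amssymb,cite}
\numberwithin{equation}{section}

\newcommand{\e}{\varepsilon}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\I}{\mathrm{i}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Id}{\mathbf{1}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Hc}{\mathcal{H}}
\newcommand{\fann}{f^{\rm ann}}
\newcommand{\HS}{{\rm HS}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\sgn}{sgn}

\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[prop]{Remark}

\title{Negative magnetoresistance for interfering\\ directed paths with Gaussian amplitudes}
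\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\sloppy
\maketitle

\begin{abstract}
We study the sum over directed paths with random signs that Nguyen, Spivak and Shklovskii introduced to describe tunnelling in an insulator. A magnetic field has long been predicted to increase the typical size of this sum, and even its exponential growth rate, hence the localization length. We prove both predictions when the site amplitudes are Gaussian or a scale mixture of Gaussians. The results cover all uniform fields in two dimensions and all uniform fields orthogonal to the main diagonal in three. For a small flux $B$ per plaquette, the growth rate increases by at least $cB^2$ and at most $C|B|^{1/2-\e}$. In general dimension, it changes exactly when the model without field is strongly disordered. The proof rests on a comparison in convex order, obtained by switching on the field one level at a time.
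\end{abstract}

\section{Introduction}\label{sectIntro}
This paper is about the effect of a magnetic field on a directed polymer with signed weights, the \emph{Nguyen--Spivak--Shklovskii (NSS) model}~\cite{NSS85,SS91}. In a disordered insulator, the amplitude for an electron to tunnel between two distant sites is approximated by a sum over directed paths. Each path contributes the product of the scattering amplitudes along it, and a magnetic field multiplies this product by a phase. If all amplitudes are positive, the phases can only reduce the modulus of the sum. If the amplitudes have random signs, the mean square of the sum does not depend on the field at all. NSS argued that its \emph{mean logarithm}, which governs the hopping conductance, goes up. This is the standard explanation of the orbital negative magnetoresistance of insulators.

The size of the effect has been debated. Treating the paths as independent gives a gain which stays bounded as the distance grows~\cite{SEI88,MWEA91}. Replica arguments and simulations indicate instead a gain proportional to the distance, that is, a larger localization length~\cite{MKSW90,MK92,MKR96}. For its dependence on a small flux $B$ in two dimensions, the powers $B^{1/2}$~\cite{MKSW90}, $B^{2/3}$~\cite{ZSGF91} and $B^{4/5}$~\cite{IS13} have been proposed. The last one follows from the Kardar--Parisi--Zhang exponents, see also~\cite{GGM13,BLS18}. On the mathematical side, polymers with complex weights have been solved on trees~\cite{DES93,MM23}. There the paths enclose no plaquettes. On the lattice we know of no earlier proof even of the sign of the effect.

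We settle the sign of the effect and the question of the localization length for Gaussian amplitudes and their scale mixtures. This class contains the Cauchy law, which is the amplitude law of the Lloyd model at the band centre. The main results are: a comparison in convex order, valid at every finite distance and also for non-uniform fields (Theorem~\ref{thmConvex}); a strict increase of the growth rate in two and three dimensions, with power bounds from both sides (Theorem~\ref{thmLowDim}); and a criterion which decides in any dimension whether the growth rate changes (Theorem~\ref{thmCriterion}). We do not determine the exponent of $B$, and we do not treat amplitudes $\pm1$.

The main difficulty is that neither of the two sums defines a probability measure on paths. In Section~\ref{SectComparison} we interpolate between them by \emph{positive} random variables, in which the field acts only before a given level. Moving this level by one replaces a Hermitian matrix by its real part, and so the comparison reduces to the majorization of eigenvalues. The inequalities for Gaussian quadratic forms that we use are classical~\cite{MP65,MOA11}; for Gaussian mixtures see~\cite{ENT18}. Other comparison results in a similar spirit concern polymers with positive weights~\cite{Jun20} and Gaussian permanents~\cite{KL26}.

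In Section~\ref{SectLocalization} we show that at each level either the interpolation grows at nearly the annealed rate, or it is localized and the field produces a definite gain. This adapts the link between strong disorder and localization known for positive weights~\cite{CH02,CSY03}. The bounds on the growth rate are derived in Section~\ref{SectRate}. Strong disorder in two and three dimensions is proven in Appendix~\ref{AppStrong} by the method of Lacoin~\cite{Lac10}.

\section{Model and main results}\label{SectModel}
\paragraph{The model.} Let $D\geq2$ and let $e_1,\ldots,e_D$ be the unit vectors of $\Z^D$. We write $\Z_+=\{0,1,\ldots\}$ and $\N=\{1,2,\ldots\}$, and we order $\Z_+^D$ coordinatewise. The \emph{level} of a site $x$ is $|x|_1=x_1+\ldots+x_D$. We write $x\to x'$ if $x'-x$ is one of the $e_j$, and a directed path is a sequence $\gamma_0\to\gamma_1\to\ldots\to\gamma_n$.

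The amplitudes are
\begin{equation}\label{eqAmplitudes}
\alpha_x=\sqrt{V_x}\,g_x,\qquad x\in\Z_+^D .
\end{equation}
Here the $g_x$ are i.i.d.\ real standard Gaussians, and the $V_x$ are i.i.d.\ positive random variables independent of them. We assume throughout that
\begin{equation}\label{eqMoments}
\E(V^{\kappa})+\E(V^{-\kappa})<\infty\quad\textrm{for some }\kappa\in(0,1/2).
\end{equation}
This includes the Gaussian, Laplace, Student, Cauchy and symmetric stable laws. By \eqref{eqMoments}, $\E|\alpha|^{\pm2\kappa}<\infty$. We set $\ell=\E\log\alpha^2$.

For deterministic phases $\theta:\Z_+^D\to\R$ and sites $u\leq v$ with $n=|v-u|_1$, define
\begin{equation}\label{eqZ}
Z_\theta(u,v)=\sum_{\gamma:\,\gamma_0=u,\,\gamma_n=v}\ \prod_{t=0}^{n-1}\alpha_{\gamma_t}e^{\I\theta(\gamma_t)},
\end{equation}
and let $Z_\theta(u,v)=0$ if $u\not\leq v$. We abbreviate
\begin{equation}
Z_\theta(y)=Z_\theta(0,y),\qquad F_\theta(y)=\E\log|Z_\theta(y)|^2 .
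\end{equation}
The flux through the plaquette spanned at $u$ by $e_i$ and $e_j$ is $\theta(u+e_i)-\theta(u+e_j)$. For $D=2$, any assignment of fluxes can be realized in this way.

A \emph{uniform field} corresponds to $\theta(x)=b\cdot x$ with $b\in\R^D$, and we then write $Z_b$ and $F_b$. For $D=2$ the flux per plaquette is $B=b_1-b_2$. For $D=3$ we obtain exactly the uniform fields orthogonal to $(1,1,1)$. We measure the strength of the field by
\begin{equation}
s(b)=\max_{i<j}|\sin(b_i-b_j)|,
\end{equation}
so that $s(b)=|\sin B|$ in two dimensions.

\paragraph{Growth rates.} Let $\mathcal N(y)$ be the number of directed paths from $0$ to $y$. If $\E V<\infty$, then different paths give orthogonal terms in \eqref{eqZ}, so that
\begin{equation}\label{eqAnnealedFinite}
\E|Z_\theta(y)|^2=\mathcal N(y)(\E V)^{|y|_1}
\end{equation}
for every $\theta$. If $\E V=\infty$, both sides are infinite for $y\neq0$, by Lemma~\ref{lemOneSite} below. For a direction $\eta\in\N^D$ and $\xi=\eta/|\eta|_1$, the annealed growth rate is therefore
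\begin{equation}\label{eqAnnealed}
\fann(\eta)=\lim_{k\to\infty}\frac1k\log\E\big(Z_0(k\eta)^2\big)=|\eta|_1\Big(\log\E V-\sum_{j=1}^D\xi_j\log\xi_j\Big)\in(-\infty,\infty].
\end{equation}
The quenched growth rate is constructed in Appendix~\ref{AppExistence}.

\begin{prop}\label{propExistence}
For all $b\in\R^D$ and $\eta\in\N^D$, the limit $f_b(\eta)=\lim_{k\to\infty}F_b(k\eta)/k$ exists, is finite, and is at most $\fann(\eta)$. Moreover, $k^{-1}\log|Z_b(k\eta)|^2\to f_b(\eta)$ almost surely.
\end{prop}

With a small hopping amplitude $\tau>0$, the tunnelling amplitude to $y$ is $\tau^{|y|_1}Z_b(y)$. The inverse localization length in the direction $\eta$ is then $-\log\tau-f_b(\eta)/(2|\eta|_1)$. Thus a larger $f_b$ means a larger localization length. We say that \emph{strong disorder} holds in the direction $\eta$ if $f_0(\eta)<\fann(\eta)$.

\paragraph{Main results on the effect of the field.} Our first result gives the sign of the effect. It is proven in Section~\ref{SectComparison}.

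\begin{thm}\label{thmConvex}
For all $D\geq2$, all phases $\theta$, all $y\in\Z_+^D$ and all concave $\varphi:(0,\infty)\to\R$,
\begin{equation}
\E\big(\varphi(|Z_\theta(y)|^2)\,\big|\,(V_x)_x\big)\geq\E\big(\varphi(Z_0(y)^2)\,\big|\,(V_x)_x\big).
\end{equation}
In particular, $F_\theta(y)\geq F_0(y)$.
\end{thm}

The next two results are proven in Section~\ref{SectRate}. The first says that in the physical dimensions the gain is proportional to the distance.

\begin{thm}\label{thmLowDim}
Let $D\in\{2,3\}$, $\eta\in\N^D$ and $\e\in(0,1/2)$. There are constants $c,C\in(0,\infty)$ such that, for all $b\in\R^D$,
\begin{equation}\label{eqMain}
c\,s(b)^2\leq f_b(\eta)-f_0(\eta)\leq C\,s(b)^{1/2-\e}.
\end{equation}
\end{thm}

In two dimensions the localization length is thus strictly larger than at zero field, in every direction $\eta$, if and only if $B\notin\pi\Z$. By Proposition~\ref{propExistence}, the ratio $|Z_b(k\eta)/Z_0(k\eta)|$ then grows exponentially in $k$ almost surely, although the two sums have the same mean square.

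In general dimension the following dichotomy holds.

\begin{thm}\label{thmCriterion}
Let $D\geq2$ and $\eta\in\N^D$. The upper bound in \eqref{eqMain} always holds. Furthermore:
\begin{itemize}
\item[(a)] If $f_0(\eta)<\fann(\eta)$, then the lower bound in \eqref{eqMain} holds for some $c>0$ and all $b$.
\item[(b)] If $f_0(\eta)=\fann(\eta)$, then $f_b(\eta)=f_0(\eta)$ for all $b$.
\end{itemize}
\end{thm}

\begin{remark}
Case (a) applies in every dimension when $\E V=\infty$, for instance to Cauchy amplitudes. Case (b) occurs for Gaussian amplitudes and $\eta=(1,\ldots,1)$ when $D$ is large, see Appendix~\ref{AppWeak}. So the conclusion of the independent path approximation, that the localization length does not change, is correct in that situation and false for $D=2,3$.
\end{remark}

\begin{remark}
The bounds \eqref{eqMain} are compatible with all three exponents mentioned in the introduction. The Gaussian factor in \eqref{eqAmplitudes} is essential for our proof, which does not apply to amplitudes $\pm1$. It is also essential that the phases can be placed on the sites. For $D=3$ this excludes fields with a component along $(1,1,1)$.
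\end{remark}

\section{Comparison inequalities}\label{SectComparison}
We first collect the estimates on Gaussian variables that we need. We then construct the interpolation and prove Theorem~\ref{thmConvex}.

\subsection{Gaussian quadratic forms}
Let $G,G_1,G_2,\ldots$ be i.i.d.\ real standard Gaussians. For a non-zero vector $\lambda$ with non-negative entries, set $X_\lambda=\sum_i\lambda_iG_i^2$. Real and imaginary parts of matrices are taken entrywise, and $\|\cdot\|_\HS$ is the Hilbert--Schmidt norm.

If $A$ is a complex matrix and $g$ is a real standard Gaussian vector, then $|Ag|^2=g^T\Re(A^*A)g$. This has the law of $X_\lambda$, where $\lambda$ lists the eigenvalues of $\Re(A^*A)$, and their sum is $\|A\|_\HS^2$. Since $X_\lambda/\sum_i\lambda_i$ is a convex combination of the $G_i^2$, Jensen's inequality gives, for $A\neq0$ and convex $\psi$,
\begin{equation}\label{eqJensen}
\psi\big(\|A\|_\HS^2\big)\leq\E\,\psi\big(|Ag|^2\big)\leq\E\,\psi\big(\|A\|_\HS^2G^2\big).
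\end{equation}

\begin{lem}\label{lemQuadratic}
Let $M\neq0$ be a positive semidefinite Hermitian matrix. Let $\lambda$ and $\mu$ list the eigenvalues of $M$ and of $\Re M$, respectively. Then $\E\varphi(X_\mu)\geq\E\varphi(X_\lambda)$ for every concave $\varphi$, and
\begin{equation}\label{eqQuadraticGain}
\E\log X_\mu-\E\log X_\lambda\geq\frac1{40}\,\frac{\|\Im M\|_\HS^2}{(\Tr M)^2}.
\end{equation}
\end{lem}
\begin{proof}
We have $\Re M=(M+\overline M)/2$, and $\overline M$ has the same eigenvalues as $M$. The sum of the $k$ largest eigenvalues is a convex function of a Hermitian matrix, and the traces of $M$ and $\Re M$ agree. Hence $\mu$ is majorized by $\lambda$. Equivalently, $\mu$ is a convex combination of permutations of $\lambda$, see~\cite{MOA11}. The first claim follows because $\lambda\mapsto\E\varphi(X_\lambda)$ is concave and symmetric.

For \eqref{eqQuadraticGain} we may assume that $\Tr M=1$. From $\log x=\int_0^\infty(e^{-r}-e^{-rx})\,dr/r$ we get
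\begin{equation}\label{eqLaplace}
\E\log X_\mu-\E\log X_\lambda=\int_0^\infty\big(\E e^{-rX_\lambda}-\E e^{-rX_\mu}\big)\frac{dr}{r}.
\end{equation}
The integrand is non-negative by the first claim. For $r\leq1$, the function $x\mapsto\log(1+2rx)+\frac29r^2x^2$ is concave on $[0,1]$. Therefore majorization gives
\begin{equation}
\sum_i\log(1+2r\mu_i)-\sum_i\log(1+2r\lambda_i)\geq\frac29r^2\sum_i(\lambda_i^2-\mu_i^2)=\frac29r^2\|\Im M\|_\HS^2 .
\end{equation}
Now use $\E e^{-rX_\lambda}=\prod_i(1+2r\lambda_i)^{-1/2}$ and $\E e^{-rX_\mu}\geq e^{-r}$. They show that, for $r\leq1$,
\begin{equation}
\E e^{-rX_\lambda}-\E e^{-rX_\mu}\geq\tfrac19r^2e^{-r}\|\Im M\|_\HS^2 .
\end{equation}
We insert this into \eqref{eqLaplace} and note that $\frac19\int_0^1re^{-r}dr>\frac1{40}$.
\end{proof}

The second estimate controls cancellations. We write $\succeq$ for stochastic domination.

\begin{lem}\label{lemOneSite}
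For all $c,d\in\C$ we have $|cG+d|\succeq|cG|$ and $|c\alpha+d|\succeq|c\alpha|$. Consequently, for $u\leq v$, the variable $|Z_\theta(u,v)|^2$ stochastically dominates a product of $|v-u|_1$ independent copies of $\alpha^2$.
\end{lem}
\begin{proof}
For $c\neq0$ we have $|cG+d|\geq|c|\,|G+\Re(d/c)|$. Among intervals of a given length, the centred one has the largest Gaussian measure. This proves the claim for $G$, and conditioning on $V$ gives it for $\alpha$. If $u\leq v'\to v$, then $Z_\theta(u,v)=\alpha_{v'}e^{\I\theta(v')}Z_\theta(u,v')+R$, where $\alpha_{v'}$ is independent of the pair $(Z_\theta(u,v'),R)$. The last claim follows by induction.
\end{proof}

Since $2\kappa<1$, the power $|Z_\theta(y)|^{2\kappa}$ is at most the sum over paths of $\prod_t|\alpha_{\gamma_t}|^{2\kappa}$. Together with Lemma~\ref{lemOneSite}, this shows that $|Z_\theta(y)|^2$ has finite moments of orders $\pm\kappa$, and that
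\begin{equation}\label{eqRough}
\ell\,|y|_1\leq F_\theta(y)\leq\kappa^{-1}|y|_1\log\big(D\,\E|\alpha|^{2\kappa}\big).
\end{equation}

\subsection{Switching on the field level by level}\label{SectInterpolation}
Fix $\theta$ and an end-point $y$, and let $n=|y|_1$. In this subsection all sites lie between $0$ and $y$. The forward amplitude $z(x)=Z_\theta(0,x)$ feels the field. The backward amplitude $w_y$ does not, and is defined by
\begin{equation}\label{eqBackward}
w_y(y)=1,\qquad w_y(x)=\sum_{x':\,x\to x'\leq y}\alpha_{x'}w_y(x')\quad\textrm{for }x\neq y.
\end{equation}
We set $\sigma_y(x)=V_xw_y(x)^2$, extended by zero to sites $x\not\leq y$. The interpolation is
\begin{equation}\label{eqQ}
Q_t(y)=\sum_{|x|_1=t}|z(x)|^2\sigma_y(x),\qquad 0\leq t\leq n.
\end{equation}
For $x$ of level $t$, the factor $z(x)$ depends only on the levels below $t$. The factor $\sigma_y(x)$ depends only on $V_x$ and on the levels above $t$. As for $|Z_\theta|^2$, the variable $Q_t(y)$ has finite moments of orders $\pm\kappa$, so that its logarithm is integrable. Note that $Q_n(y)=V_y|Z_\theta(y)|^2$, while $Q_0(y)=\sigma_y(0)$ does not depend on $\theta$.

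For $0\leq t<n$, let $\Hc_t$ be the $\sigma$-field generated by all the $V_x$ and by the $g_x$ outside the levels $t$ and $t+1$. Define a matrix with rows indexed by level $t+1$ and columns indexed by level $t$ by
\begin{equation}\label{eqMatrix}
A_t(x',x)=\sqrt{\sigma_y(x')}\ \Id_{x\to x'}\sqrt{V_x}\,z(x)e^{\I\theta(x)},\qquad M_t=A_t^*A_t .
\end{equation}
It is $\Hc_t$-measurable and almost surely non-zero.

\begin{prop}\label{propStep}
Let $\lambda$ and $\mu$ list the eigenvalues of $M_t$ and of $\Re M_t$. Conditionally on $\Hc_t$, the variable $Q_t(y)$ has the law of $X_\lambda$, and $Q_{t+1}(y)$ has the law of $X_\mu$.
\end{prop}
\begin{proof}
Let $g=(g_x)_{|x|_1=t}$. From $z(x')=\sum_{x\to x'}\sqrt{V_x}g_xe^{\I\theta(x)}z(x)$ we get $Q_{t+1}(y)=|A_tg|^2$. This proves the second claim.

The argument of $A_t(x',x)$ depends only on the column $x$. Hence $A_t=\hat AU$, where $\hat A(x',x)=|A_t(x',x)|$ and $U$ is diagonal and unitary. For $x'$ of level $t+1$, put $\tilde g_{x'}=\sgn(w_y(x'))g_{x'}$. Given $\Hc_t$, this is a standard Gaussian vector. By \eqref{eqBackward}, $w_y(x)=\sum_{x\to x'}\sqrt{\sigma_y(x')}\tilde g_{x'}$, and thus
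\begin{equation}
Q_t(y)=\sum_{|x|_1=t}V_x|z(x)|^2w_y(x)^2=|\hat A^T\tilde g|^2=\tilde g^T\hat A\hat A^T\tilde g .
\end{equation}
The real matrix $\hat A\hat A^T$ has the same non-zero eigenvalues as $\hat A^T\hat A$, which is unitarily equivalent to $M_t=U^*\hat A^T\hat AU$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmConvex}]
Condition on all the $V_x$. By Proposition~\ref{propStep} and Lemma~\ref{lemQuadratic}, the conditional mean of $\varphi(Q_t(y)/V_y)$ is non-decreasing in $t$. At $t=n$ the argument of $\varphi$ is $|Z_\theta(y)|^2$. For $\theta=0$ all the $M_t$ are real, so that all the $Q_t(y)$ have the same conditional law. Since $Q_0(y)$ does not depend on $\theta$, it follows that $Q_0(y)/V_y$ has the conditional law of $Z_0(y)^2$.
\end{proof}

We record what this gives for the logarithm. Let
\begin{equation}
\Phi_t(y)=\E\log Q_t(y)-\E\log V .
\end{equation}

\begin{cor}\label{corLog}
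We have $F_0(y)=\Phi_0(y)\leq\Phi_1(y)\leq\ldots\leq\Phi_n(y)=F_\theta(y)$. Moreover, for $0\leq t<n$,
\begin{align}
\E\big(\log Q_{t+1}(y)-\log Q_t(y)\,\big|\,\Hc_t\big)&\geq\frac1{40}\,\frac{\|\Im M_t\|_\HS^2}{(\Tr M_t)^2},\label{eqGain}\\
\E\big(\log Q_{t+1}(y)\,\big|\,\Hc_t\big)&\geq\log\Tr M_t+\E\log G^2 .\label{eqTrace}
\end{align}
\end{cor}
\begin{proof}
The end-points $\Phi_0$ and $\Phi_n$ were identified in the previous proof. The two inequalities follow from Proposition~\ref{propStep}, combined with \eqref{eqQuadraticGain} and with \eqref{eqJensen} for $\psi=-\log$.
\end{proof}

\section{Localization and the gain from the field}\label{SectLocalization}
From now on the field is uniform. We fix $\eta\in\N^D$ and write $K=|\eta|_1\geq2$. We compare two operations: inserting $K$ new levels at the place where the field ends, and extending the field over $K$ existing levels. If the second operation gains little, then the first one gains almost the annealed amount.

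\begin{prop}\label{propBlock}
Let $\Lambda<\log\E(Z_0(\eta)^2)$. There is a constant $C$, depending only on $\Lambda$, $\eta$ and the law of $V$, with the following property. For all $b$ with $s(b)>0$, all integers $0\leq m\leq k$, and $t=mK$, $y=(k+1)\eta$,
\begin{equation}\label{eqBlock}
\Phi_{t+K}(y)-\Phi_t(k\eta)\geq\Lambda-\frac{C}{s(b)^2}\big(\Phi_{t+K}(y)-\Phi_t(y)\big).
\end{equation}
\end{prop}

We first introduce some notation. Let $\F$ be the $\sigma$-field generated by all variables of the levels below $t$, all variables of the levels above $t+K$, and the $V_x$ of level $t+K$. Then $\F\subset\Hc_r$ for $t\leq r<t+K$. For sites $u\leq k\eta$ of level $t$, set
\begin{equation}
T=\sum_u|z(u)|^2\sigma_y(u+\eta),\qquad\nu(u)=\frac{|z(u)|^2\sigma_y(u+\eta)}{T},\qquad\nu^*=\max_u\nu(u).
\end{equation}
These quantities are $\F$-measurable, and $\nu$ is a probability vector. The family $(\sigma_y(u+\eta))_u$ is a translate of $(\sigma_{k\eta}(u))_u$, and both are independent of $(z(u))_u$. Hence $T$ has the law of $Q_t(k\eta)$. Therefore
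\begin{equation}\label{eqDelta}
\Delta=\E\Big(\log\frac{Q_{t+K}(y)}{T}\,\Big|\,\F\Big)\quad\textrm{satisfies}\quad\E\Delta=\Phi_{t+K}(y)-\Phi_t(k\eta).
\end{equation}

\begin{proof}[Proof of Proposition~\ref{propBlock}]
By Lemma~\ref{lemSpread} below, $\Delta\geq K\ell$ always, and $\nu^*\geq\delta$ on the event $\{\Delta<\Lambda\}$. The first fact gives
\begin{equation}
\E\Delta\geq\Lambda-|\Lambda-K\ell|\,\Pb(\Delta<\Lambda).
\end{equation}
The second fact, Lemma~\ref{lemGain} below and the monotonicity of $\Phi_t(y)$ in $t$ give
\begin{equation}
\Phi_{t+K}(y)-\Phi_t(y)\geq\tfrac1{40}s(b)^2\delta^2e^{2K\ell-2\Lambda}\,\Pb(\Delta<\Lambda).
\end{equation}
Together with \eqref{eqDelta}, these two bounds yield \eqref{eqBlock}.
\end{proof}

\begin{lem}\label{lemSpread}
Almost surely $\Delta\geq K\ell$. Moreover, there is $\delta>0$, depending only on $\Lambda$, $\eta$ and the law of $V$, such that $\Delta\geq\Lambda$ on the event $\{\nu^*<\delta\}$.
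\end{lem}
\begin{proof}
All probabilities in this proof are conditional on $\F$. Put $Y_u=|z(u+\eta)|^2/|z(u)|^2$. By \eqref{eqQ},
\begin{equation}
Q_{t+K}(y)/T\geq Y:=\sum_u\nu(u)Y_u .
\end{equation}
We have $z(u+\eta)=\sum_{|u'|_1=t}z(u')Z_b(u',u+\eta)$. Only the term $u'=u$ contains $\alpha_u$, and it is proportional to $\alpha_u$. A translation changes $Z_b$ in law only by a deterministic phase. Therefore Lemma~\ref{lemOneSite} gives
\begin{equation}\label{eqDomination}
Y_u\succeq|Z_b(\eta)|^2 .
\end{equation}
Using Lemma~\ref{lemOneSite} once more, and the convexity of $-\log x$ and of $x^{-\kappa}$, we get
\begin{equation}\label{eqLowerTail}
\E\log Y\geq K\ell,\qquad\E(Y^{-\kappa})\leq\big(\E|\alpha|^{-2\kappa}\big)^K .
\end{equation}
This proves the first claim.

Next choose $\Lambda<\Lambda_1<\Lambda_2<\log\E(Z_0(\eta)^2)$, and then $L$ so large that $\E\min\{Z_0(\eta)^2,L\}\geq e^{\Lambda_2}$. By \eqref{eqDomination} and Theorem~\ref{thmConvex}, we have $\E\min\{Y_u,L\}\geq e^{\Lambda_2}$ for every $u$ and every $b$.

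The variable $Y_u$ depends only on the amplitudes at sites $x\leq u+\eta$ of levels $t,\ldots,t+K-1$. Hence $Y_u$ and $Y_{u'}$ are independent when $\|u-u'\|_\infty>K$. It follows that $\sum_u\nu(u)\min\{Y_u,L\}$ has variance at most $L^2(2K+1)^D\nu^*$. By Chebyshev's inequality, $\Pb(Y<e^{\Lambda_1})\leq C\nu^*$.

By \eqref{eqLowerTail}, the second moment of $(\Lambda_1-\log Y)_+$ is bounded by a constant. The Cauchy--Schwarz inequality now gives
\begin{equation}
\Delta\geq\E\log Y\geq\Lambda_1-\E(\Lambda_1-\log Y)_+\geq\Lambda_1-C\sqrt{\nu^*},
\end{equation}
which is at least $\Lambda$ when $\nu^*$ is small enough.
\end{proof}

The next lemma extracts a gain from a single plaquette, placed at the site where $\nu$ is largest.

\begin{lem}\label{lemGain}
We have
\begin{equation}
\Phi_{t+2}(y)-\Phi_{t+1}(y)\geq\tfrac1{40}s(b)^2e^{2K\ell}\,\E\big((\nu^*)^2e^{-2\Delta}\big).
\end{equation}
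\end{lem}
\begin{proof}
Let $u$ be an $\F$-measurable maximizer of $\nu$, and choose $i\neq j$ with $|\sin(b_j-b_i)|=s(b)$. Put
\begin{equation}
x=u+e_i,\qquad\tilde x=u+e_j,\qquad v=u+e_i+e_j .
\end{equation}
Then $v\leq u+\eta\leq y$, and $v$ is the only common successor of $x$ and $\tilde x$. So by \eqref{eqMatrix},
\begin{equation}\label{eqEntry}
\Im M_{t+1}(x,\tilde x)=\sigma_y(v)\sqrt{V_xV_{\tilde x}}\ P,\qquad P=\Im\big(\overline{z(x)}\,z(\tilde x)\,e^{\I(b_j-b_i)}\big).
\end{equation}
We bound the conditional mean logarithm of each factor from below.

Both $z(x)$ and $z(\tilde x)$ are of the form $\alpha_uz(u)e^{\I b\cdot u}$ plus a term not involving $\alpha_u$. Hence $P$ is a quadratic polynomial in $\alpha_u$, namely
\begin{equation}
P=|z(u)|^2\sin(b_j-b_i)\,(\alpha_u-r_1)(\alpha_u-r_2),
\end{equation}
with complex roots $r_1,r_2$ that do not depend on $\alpha_u$. By Lemma~\ref{lemOneSite}, $\E\log|\alpha-r|\geq\ell/2$ for all $r\in\C$. Thus
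\begin{equation}\label{eqFactorP}
\E\big(\log|P|\,\big|\,\F\big)\geq\log\big(s(b)|z(u)|^2\big)+\ell .
\end{equation}

Now let $v'\to v''\leq y$ with $t+2\leq|v'|_1<t+K$. By \eqref{eqBackward}, $\sigma_y(v')=V_{v'}\big(\pm\sqrt{\sigma_y(v'')}\,g_{v''}+R\big)^2$, where $R$ does not involve $g_{v''}$. Both $V_{v'}$ and $g_{v''}$ are independent of $\F$. So Lemma~\ref{lemOneSite} gives $\E(\log\sigma_y(v')\,|\,\F)\geq\ell+\E(\log\sigma_y(v'')\,|\,\F)$. Applying this along a path from $v$ to $u+\eta$, we obtain
\begin{equation}\label{eqFactorSigma}
\E\big(\log\sigma_y(v)\,\big|\,\F\big)\geq\log\sigma_y(u+\eta)+(K-2)\ell .
\end{equation}
The variables $V_x$ and $V_{\tilde x}$ are independent of $\F$. Thus \eqref{eqEntry}, \eqref{eqFactorP} and \eqref{eqFactorSigma} give
\begin{equation}\label{eqNumerator}
\E\big(\log\|\Im M_{t+1}\|_\HS\,\big|\,\F\big)\geq\log\big(s(b)\nu^*T\big)+(K-1)\ell+\E\log V .
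\end{equation}

For the trace we use \eqref{eqTrace} at level $t+1$, followed by \eqref{eqGain} at the levels $t+2,\ldots,t+K-1$. This gives
\begin{equation}\label{eqDenominator}
\E\big(\log\Tr M_{t+1}\,\big|\,\F\big)\leq\E\big(\log Q_{t+K}(y)\,\big|\,\F\big)-\E\log G^2=\Delta+\log T-\E\log G^2 .
\end{equation}
We subtract \eqref{eqDenominator} from \eqref{eqNumerator} and use $\ell=\E\log V+\E\log G^2$. By Jensen's inequality,
\begin{equation}
\E\bigg(\frac{\|\Im M_{t+1}\|_\HS^2}{(\Tr M_{t+1})^2}\,\bigg|\,\F\bigg)\geq s(b)^2(\nu^*)^2e^{2K\ell-2\Delta}.
\end{equation}
The claim follows from \eqref{eqGain} at level $t+1$.
\end{proof}

\section{Change of the growth rate}\label{SectRate}
We now prove Theorem~\ref{thmCriterion}. Part (b) is immediate, since $f_0\leq f_b\leq\fann$ by Theorem~\ref{thmConvex} and Proposition~\ref{propExistence}. Theorem~\ref{thmLowDim} then follows from part (a) and the upper bound, because strong disorder holds for $D\in\{2,3\}$ by Proposition~\ref{propStrong}.

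\subsection{Proof of the lower bound}
Assume that $f_0(\eta)<\fann(\eta)$. By Theorem~\ref{thmConvex} we only need to consider $s=s(b)>0$. We have $f_b(k\eta)=kf_b(\eta)$ for all $k\in\N$. Hence, by \eqref{eqAnnealed}, we may replace $\eta$ by a multiple and assume that there is a $\Lambda$ with
\begin{equation}
f_0(\eta)<\Lambda<\log\E\big(Z_0(\eta)^2\big).
\end{equation}
Neither the multiple nor $\Lambda$ depends on $b$.

Let $S_k=\sum_{m=0}^k\Phi_{mK}(k\eta)$, so that $S_0=0$. We sum \eqref{eqBlock} over $m=0,\ldots,k$. The right-hand side telescopes, and Corollary~\ref{corLog} gives, with $y=(k+1)\eta$,
\begin{equation}
S_{k+1}-F_0(y)-S_k\geq(k+1)\Lambda-Cs^{-2}\big(F_b(y)-F_0(y)\big).
\end{equation}
Next we sum over $k=0,\ldots,N-1$. Since $S_N\leq(N+1)F_b(N\eta)$ by Corollary~\ref{corLog},
\begin{equation}
(N+1)F_b(N\eta)\geq\sum_{k=1}^N\Big[F_0(k\eta)+k\Lambda-Cs^{-2}\big(F_b(k\eta)-F_0(k\eta)\big)\Big].
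\end{equation}
Dividing by $N^2/2$ and letting $N\to\infty$, we find
\begin{equation}
2f_b(\eta)\geq f_0(\eta)+\Lambda-Cs^{-2}\big(f_b(\eta)-f_0(\eta)\big).
\end{equation}
As $s\leq1$, this implies
\begin{equation}
f_b(\eta)-f_0(\eta)\geq\frac{\Lambda-f_0(\eta)}{2+C}\,s^2,
\end{equation}
which proves Theorem~\ref{thmCriterion}(a).

\subsection{Proof of the upper bound}
\paragraph{Step 1: Change of gauge.} Adding a multiple of $(1,\ldots,1)$ to $b$ multiplies $Z_b(y)$ by a deterministic phase. Adding $\pi$ to $b_j$ replaces $\alpha_x$ by $(-1)^{x_j}\alpha_x$, which does not change the law. We may therefore assume that $b_1=0$ and $|b_j|\leq\pi/2$ for all $j$. Then $\beta=\max_j|b_j|$ satisfies $\beta\leq\frac\pi2s(b)$, and we may assume that $\beta>0$.

Let $n=|y|_1$ and $L\in\N$. Cut $\{0,\ldots,n-1\}$ into $\lceil n/L\rceil$ intervals of length at most $L$. On such an interval $[t_0,t_1)$, every path satisfies
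\begin{equation}
\sum_{t=t_0}^{t_1-1}b\cdot\gamma_t=(t_1-t_0)\,b\cdot\gamma_{t_0}+\sum_{t=t_0}^{t_1-2}(t_1-1-t)\,b\cdot(\gamma_{t+1}-\gamma_t).
\end{equation}
So $Z_b(y)$ is obtained from $Z_0(y)$ by two kinds of insertions. The first puts phases on the sites of one level, and occurs $\lceil n/L\rceil$ times. The second puts phases of size at most $L\beta$ on the edges between two levels $t$ and $t+1\leq n-1$, and occurs fewer than $n$ times. We perform the insertions one at a time, and denote by $Z$ and $Z'$ the sums before and after one of them.

\paragraph{Step 2: Phases on sites.} Condition on everything except the $g_x$ of the level concerned. Then $Z=\sum_xc_xg_x$ and $Z'=\sum_xc_x'g_x$ with $|c_x'|=|c_x|$. By \eqref{eqJensen}, both $\E\log|Z|^2$ and $\E\log|Z'|^2$ lie between $\log\sum_x|c_x|^2+\E\log G^2$ and $\log\sum_x|c_x|^2$. Thus the mean logarithm increases by at most $|\E\log G^2|$.

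\paragraph{Step 3: Phases on edges.} Condition on everything except the Gaussian vectors $g$ and $g'$ of the levels $t$ and $t+1$. Then $Z=g^TAg'$ and $Z'=g^TA'g'$, where $A\neq0$ almost surely and $\|A'-A\|_\HS\leq L\beta\|A\|_\HS$. Applying \eqref{eqJensen} twice, we get
\begin{equation}\label{eqBilinear}
\E|g^TAg'|^q\leq\big(\E|G|^q\big)^2\|A\|_\HS^q\qquad\textrm{for }q\in(-1,0)\cup[2,\infty),
\end{equation}
and likewise for $A'-A$ when $q\geq2$. For $p\in(0,1)$ we have
\begin{equation}
\log|Z'|^2-\log|Z|^2\leq2\log\Big(1+\frac{|Z'-Z|}{|Z|}\Big)\leq\frac2p\,\frac{|Z'-Z|^p}{|Z|^p}.
\end{equation}
We apply H\"older's inequality, using a negative moment of $|Z|$ of order slightly larger than $p$. By \eqref{eqBilinear}, the mean logarithm increases by at most $C_p(L\beta)^p$.

\paragraph{Step 4: Choice of $L$.} Adding up the increments for $y=k\eta$ and letting $k\to\infty$ gives
\begin{equation}
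f_b(\eta)-f_0(\eta)\leq|\eta|_1\Big(\frac{|\E\log G^2|}{L}+C_p(L\beta)^p\Big).
\end{equation}
With $L=\lceil\beta^{-p/(1+p)}\rceil$, the right-hand side is at most $C\beta^{p/(1+p)}$. Choosing $p$ such that $p/(1+p)=1/2-\e$ proves the upper bound in \eqref{eqMain}.

\appendix

\section{Existence of the growth rate}\label{AppExistence}
\begin{proof}[Proof of Proposition~\ref{propExistence}]
Let $y,y'\neq0$. The terms of $Z_b(y+y')$ that contain $\alpha_y$ add up to $Z_b(y)Z_b(y,y+y')$, which is proportional to $\alpha_y$. Lemma~\ref{lemOneSite} and translation invariance give $F_b(y+y')\geq F_b(y)+F_b(y')$. By Fekete's lemma and \eqref{eqRough}, the limit $f_b(\eta)$ exists and is finite. The bound $f_b\leq\fann$ follows from \eqref{eqAnnealedFinite} and Jensen's inequality. Almost sure convergence follows from Lemma~\ref{lemConcentration} with $p=4$ and the Borel--Cantelli lemma.
\end{proof}

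\begin{lem}\label{lemConcentration}
For every $p\geq2$ there is a constant $C$ such that, for all $\theta$ and all $y$ with $n=|y|_1\geq1$,
\begin{equation}
\big\|\log|Z_\theta(y)|^2-F_\theta(y)\big\|_{L^p}\leq C\sqrt n\,\log(n+1).
\end{equation}
\end{lem}
\begin{proof}
For $t<n$, write $Z_\theta(y)=\sum_{|x|_1=t}c_x\alpha_x$ with coefficients independent of level $t$. Then
\begin{equation}\label{eqSplit}
\log|Z_\theta(y)|^2-\log\sum_x|c_x|^2=\log\frac{\sum_x|c_x|^2V_x}{\sum_x|c_x|^2}+\log\frac{|Z_\theta(y)|^2}{\sum_x|c_x|^2V_x}.
\end{equation}
The first term on the right is bounded in absolute value by $\max_{x\leq y}|\log V_x|$. By \eqref{eqMoments}, this maximum has $L^p$ norm at most $C\log(n+1)$. The last ratio has mean one and, by \eqref{eqJensen}, a bounded moment of order $-\kappa$. So the second term has bounded $L^p$ norm.

Now reveal the levels one at a time. Since $\sum_x|c_x|^2$ is independent of level $t$, the martingale increment of $\log|Z_\theta(y)|^2$ at this level equals that of \eqref{eqSplit}. Its $L^p$ norm is therefore at most $C\log(n+1)$. The claim follows from Burkholder's inequality.
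\end{proof}

\section{Strong disorder in two and three dimensions}\label{AppStrong}
For positive weights and the simple random walk, strong disorder in these dimensions is due to Comets and Vargas~\cite{CV06} and to Lacoin~\cite{Lac10}. Our walk is different, so we give the proof. It is Lacoin's combination of coarse graining with a quadratic change of measure.

\begin{prop}\label{propStrong}
If $D\in\{2,3\}$, then $f_0(\eta)<\fann(\eta)$ for all $\eta\in\N^D$.
\end{prop}
\begin{proof}
If $\E V=\infty$ there is nothing to prove. Otherwise let $X_x=\alpha_x^2/\E V$. Let $P_x$, with expectation $E_x$, be the law of the directed walk from $x$ which takes the step $e_j$ with probability $\xi_j=\eta_j/|\eta|_1$. Set $W_n=E_0\prod_{t=0}^{n-1}X_{\gamma_t}$.

Averaging over the signs of the amplitudes turns $Z_0(y)^2$ into $\sum_\gamma\prod_t\alpha_{\gamma_t}^2$. Every path to $k\eta$ has probability $\prod_j\xi_j^{k\eta_j}$. So by Jensen's inequality, with $n=k|\eta|_1$,
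\begin{equation}
F_0(k\eta)\leq k\fann(\eta)+2\log\E\sqrt{W_n}.
\end{equation}
It is therefore enough to find $N$ such that $\E\sqrt{W_{mN}}\leq2^{-m}$ for all $m\geq1$.

\medskip\noindent\emph{Step 1: Detecting the path in one block.}
Let $d=D-1\leq2$, and let $\bar x\in\R^d$ consist of the first $d$ coordinates of $x-|x|_1\xi$. Then $\bar\gamma_t$ is a centred random walk whose steps have coordinates bounded by $1$. For $a\in\Z^d$, $r\geq0$ and $R\geq2$, define
\begin{equation}
\begin{aligned}
I_a&=\sqrt N\big(a+[0,1)^d\big),\\
\mathcal T_{r,a}&=\big\{x:\ rN\leq|x|_1<(r+1)N,\ \|\bar x-\sqrt Na\|_\infty\leq R\sqrt N\big\}.
\end{aligned}
\end{equation}
The block $\mathcal T_{r,a}$ has at most $9R^2N^2$ sites. For two of its sites whose levels differ by $h\geq1$, let $q(x,x')=h^{-1}\Id_{\|\bar x-\bar x'\|_\infty\leq R\sqrt h}$. For sites of the same level let $q(x,x')=0$. Since $d\leq2$, for every $x$ and all $N\geq2$,
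\begin{equation}\label{eqKernel}
\sum_{x'}q(x,x')\leq CR^2N,\qquad\sum_{x'}q(x,x')^2\leq CR^2\log N .
\end{equation}
Put $Y_x=\Id_{X_x>1}-\Pb(X_x>1)$ and $\omega=\E(X_xY_x)\in(0,1]$. Consider the sum over unordered pairs
\begin{equation}
U=\sum_{\{x,x'\}\subset\mathcal T_{r,a}}q(x,x')Y_xY_{x'} .
\end{equation}
It has mean zero and, by \eqref{eqKernel}, variance at most $CR^4N^2\log N$.

Let $\gamma$ start from a site of level $rN$ with $\bar\gamma_0\in I_a$. Let $\Pb^\gamma$ have density $\prod_{t=0}^{N-1}X_{\gamma_t}$ with respect to $\Pb$. Under $\Pb^\gamma$ the $Y_x$ remain independent, with mean $\omega$ at the sites $\gamma_0,\ldots,\gamma_{N-1}$ and mean zero elsewhere. If these sites lie in $\mathcal T_{r,a}$, then
\begin{equation}
\E^\gamma U=\omega^2\,\Gamma,\qquad\Gamma=\sum_{0\leq t<t'<N}q(\gamma_t,\gamma_{t'}).
\end{equation}
Using \eqref{eqKernel} and $\sum_tq(x,\gamma_t)\leq C\log N$, the variance of $U$ under $\Pb^\gamma$ is then at most
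\begin{equation}
\sum_x\Big(\sum_tq(x,\gamma_t)\Big)^2+\sum_{\{x,x'\}}q(x,x')^2\leq CR^4N^2\log N .
\end{equation}

By Kolmogorov's inequality, one of the sites $\gamma_0,\ldots,\gamma_{N-1}$ lies outside $\mathcal T_{r,a}$ with probability at most $C/R^2$. Let $\Gamma_*=\sum_{0\leq t<t'<N}(t'-t)^{-1}$, which is at least $\frac12N\log N$ for large $N$. For each pair $t<t'$, Chebyshev's inequality bounds the probability of $\|\bar\gamma_{t'}-\bar\gamma_t\|_\infty>R\sqrt{t'-t}$ by $d/R^2$. By Markov's inequality we conclude that, with probability at least $1-C/R^2$, the walk stays in the block and $\Gamma\geq\Gamma_*/2$.

Let $\mathcal E=\{U>\frac18\omega^2N\log N\}$. Then $\Pb(\mathcal E)\leq CR^4/(\omega^4\log N)$, and the same bound holds for $\Pb^\gamma(\mathcal E^c)$ for the walks just described. Given $\e\in(0,1)$, we choose first $R$ and then $N$ so large that $\Pb(\mathcal E)\leq\e$ and $E_x\Pb^\gamma(\mathcal E^c)\leq\e$. The function $H_{r,a}=\Id_{\mathcal E^c}+\e\Id_{\mathcal E}$ then satisfies
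\begin{equation}\label{eqPenalty}
H_{r,a}\leq1,\qquad\E\big(H_{r,a}^{-1}\big)\leq2,\qquad E_x\E^\gamma H_{r,a}\leq2\e,
\end{equation}
for all $x$ of level $rN$ with $\bar x\in I_a$.

\medskip\noindent\emph{Step 2: Coarse graining.}
For $\mathbf a=(a_1,\ldots,a_m)$ and $a_0=0$, let $W(\mathbf a)$ be the contribution to $W_{mN}$ of the paths with $\bar\gamma_{rN}\in I_{a_r}$ for all $r\leq m$. Let $H=\prod_{r=0}^{m-1}H_{r,a_r}$, whose factors are independent. By Hoeffding's inequality, a walk started in $I_a$ is in $I_{a'}$ after $N$ steps with probability at most $Ce^{-c|a'-a|^2}$, uniformly in $N$. The Cauchy--Schwarz inequality, the Markov property and \eqref{eqPenalty} give
\begin{equation}
\E\sqrt{W(\mathbf a)}\leq\sqrt{\E(H^{-1})\,\E(HW(\mathbf a))}\leq\prod_{r=0}^{m-1}\Big(2\min\big\{2\e,Ce^{-c|a_{r+1}-a_r|^2}\big\}\Big)^{1/2}.
\end{equation}
Since the square root is subadditive,
\begin{equation}
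\E\sqrt{W_{mN}}\leq\bigg(\sum_{a\in\Z^d}\Big(2\min\big\{2\e,Ce^{-c|a|^2}\big\}\Big)^{1/2}\bigg)^m .
\end{equation}
For $\e$ small enough, this is at most $2^{-m}$.
\end{proof}

\section{Weak disorder in high dimension}\label{AppWeak}
We check that case (b) of Theorem~\ref{thmCriterion} occurs. The argument is the usual second moment method for polymers~\cite{Bol89}, applied to $Z_0^2$.

\begin{prop}
Let $V=1$ and $\eta=(1,\ldots,1)$. If $D$ is large enough, then $f_0(\eta)=\fann(\eta)$.
\end{prop}
\begin{proof}
Let $y=k\eta$ and $n=kD$, and expand $\E(Z_0(y)^4)$ as a sum over four paths. A quadruple contributes only if, at each level below $n$, the four paths either coincide, with weight $3$, or form two distinct pairs, with weight $1$. Two distinct sites have at most one common successor. Hence the pairing cannot change between two consecutive levels at which all four paths coincide.

A contributing quadruple is thus determined by two paths and by one of three pairings for each excursion during which they differ. It follows that
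\begin{equation}
\E\big(Z_0(y)^4\big)\leq D^{2n}E\big(9^J\big),
\end{equation}
where $J$ is the total number of meetings, time zero included, of two independent directed walks with uniform steps.

The variable $J$ is geometric, and the probability of a further meeting is at most $\sum_{t\geq1}\max_xP(\gamma_t=x)$. Each term of this sum is at most $1/D$. It is also at most $Ct^{-3/2}$, uniformly in $D\geq4$, as one sees by merging the coordinates into four groups of nearly equal size. So the sum tends to zero as $D\to\infty$, and $E(9^J)<\infty$ for large $D$.

The central multinomial coefficient is the largest one, so that $\E(Z_0(y)^2)=\mathcal N(y)\geq D^n(n+1)^{-D}$. By the Paley--Zygmund inequality,
\begin{equation}
\Pb\big(Z_0(y)^2\geq\mathcal N(y)/2\big)\geq c\,(n+1)^{-2D}.
\end{equation}
For every $\e>0$, Lemma~\ref{lemConcentration} shows that $\Pb(\log Z_0(y)^2\geq F_0(y)+\e n)$ decays faster than any power of $n$. Hence $F_0(y)+\e n\geq\log(\mathcal N(y)/2)$ for large $k$, which proves the claim.
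\end{proof}

\end{document}
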